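\documentclass[a4paper,12pt]{article}
\title{Small points and vanishing cycles in higher-dimensional families of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath, amssymb, amsthm, geometry, enumitem}
\usepackage{hyperref}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\bb}[1]{{\mathbb{#1}}}
\newcommand{\ca}[1]{{\mathcal{#1}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sub}{\subseteq}
\newcommand{\tor}{\mathbf{T}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\hh}{\hat{\mathrm{h}}}
\newcommand{\Lie}{\on{Lie}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

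\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}\par\nopagebreak}


\begin{document}
\maketitle

\begin{abstract}
Holmes conjectured that the points of bounded degree at which a non-torsion section of an abelian scheme has small height are not Zariski dense. He proved this for jacobians having a N\'eron model over a projective base, under a strong condition on the Picard group of the base. Over number fields we remove that condition: always for rational points, and for points of any bounded degree whenever the abelian variety generated by the section has bad reduction somewhere. In the latter case the N\'eron model is needed only near one divisor. For rational points we also obtain the Lang--Silverman inequality for the values of the section, with no exceptional set. The main new ingredient is a bound on the number of moduli of a section which extends over a degenerate boundary.
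\end{abstract}

\tableofcontents

\section{Introduction}

Let $U$ be a variety over a number field $K$, let $A/U$ be an abelian scheme, and let $\sigma\in A(U)$ have infinite order. Write $\hh_\sigma(s)$ for the N\'eron--Tate height of $\sigma(s)$, and put
\[
\tor_\epsilon(d)=\{s\in U(\bar K) : [K(s):K]\le d,\ \hh_\sigma(s)\le\epsilon\}.
\]
If $U$ is a curve and $\sigma$ is not constant, these sets are finite by work of Silverman \cite{Sil83} and Tate \cite{Tat83}. In higher dimension they can be infinite, and Holmes \cite{Hol16} proposed the following substitute for finiteness.

\begin{definition}
The pair $(A/U,\sigma)$ has \emph{sparse small points} if for each $d\ge1$ there is an $\epsilon>0$ for which $\tor_\epsilon(d)$ is not Zariski dense in $U$.
\end{definition}

He conjectured that this always holds, and showed that the uniform boundedness conjecture for torsion on abelian varieties would follow. His main theorem \cite[theorem 3.17]{Hol16} treats the jacobian of a regular nodal curve $C$ over a smooth projective variety $S\supseteq U$. Besides assumptions on integral models and on a divisor representing $\sigma$, it has two substantial hypotheses:
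\begin{itemize}
\item[(N)] the jacobian has a N\'eron model over $S$, or equivalently $C/S$ is \emph{aligned} (see section \ref{sec:one_divisor});
\item[(P)] if a line bundle $L$ on $S$ satisfies $L\cdot H^{\dim S-1}>0$ for all ample $H$, then $h^0(S,L^{\otimes n})\ge2$ for some $n>0$.
\end{itemize}
The first bounds the `height jump', which is the difference between $\hh_\sigma$ and a Weil height. The second gives that Weil height some positivity. It holds when $\on{Pic}S$ has rank one, but fails as soon as $S$ contains a non-zero effective divisor no multiple of which moves.

Since then, Dimitrov, Gao and Habegger \cite{DGH21} have proved a height inequality for sections whose Betti map is generically immersive (see also Yuan and Zhang \cite{YZ21}), and Gao \cite{Gao20} has computed the rank of the Betti map. Ge \cite{Ge24} has used these ideas to extend Silverman's specialisation theorem. These height bounds require the number of moduli to be at most the relative dimension of $A$, and (N) places no visible restriction on that number. Holmes's conjecture is also closely tied to the Lang--Silverman conjecture. The latter is now known over function fields of characteristic zero, by Looper and Yap \cite{LY26}. Over number fields it is known under a Szpiro-type conjecture \cite{GG26}, or under conditions on the archimedean periods \cite{Dav93,Paz13}.

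Our aim is to do without (P). Under (N), a multiple of $\sigma$ extends to a section of the semiabelian scheme $\on{Pic}^0_{C/S}$, by \cite{Hol17}. This is the only consequence of Holmes's assumptions that we keep. Write $A_\sigma$ for the identity component of the Zariski closure of $\bb Z\sigma$ in the generic fibre. We say that a point \emph{generates} an abelian variety if its multiples are Zariski dense, and we write $\h_F$ for the stable Faltings height.

\begin{theorem}\label{thm:main}
Let $S/K$ be a smooth projective variety, let $G/S$ be a semiabelian scheme which is abelian over a dense open $U$, and let $\sigma\in G(S)$ have infinite order.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item On $U(K)$ the function $\hh_\sigma$ takes only finitely many values below any given bound. The set $\tor_\epsilon(1)$ is not Zariski dense for small $\epsilon>0$; if $\sigma$ is not constant, it is not Zariski dense for any $\epsilon$.
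\item There is a $c>0$ such that
\[
\hh_\sigma(s)\ge c\max\{1,\h_F(G_s)\}
\]
for every $s\in U(K)$ at which $\sigma(s)$ generates $G_s$.
\item If $A_\sigma$ has bad reduction along some prime divisor of $S$, then $\tor_\epsilon(d)$ is not Zariski dense for any $d$ and any $\epsilon$.
\item If $A_\sigma$ has good reduction along every prime divisor, then $(G_U/U,\sigma)$ has sparse small points provided that $\dim S\le\dim A_\sigma$, or that $\pi_1(S(\bb C))$ is virtually solvable, or that \textup{(P)} holds.
\end{enumerate}
\end{theorem}

Parts (3) and (4) together contain Holmes's theorem in characteristic zero. They show, for example, that (P) can be dropped for every simply connected $S$. Parts (1) and (2) need no condition on $S$ or on the reduction of $A_\sigma$, and $K$ can be any number field. When there is bad reduction we can also discard most of (N).

\begin{theorem}\label{thm:one_divisor}
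Let $S/K$ be a smooth projective variety, and let $C/S$ be a nodal curve, smooth over a dense open $U$, with $C$ regular. Let $\sigma$ be any section of infinite order of the jacobian of $C_U/U$. Suppose that $A_\sigma$ has bad reduction along a prime divisor $D\sub S$, and that $C/S$ is aligned over an open neighbourhood of $D$. Then $\tor_\epsilon(d)$ is not Zariski dense for any $d$ and any $\epsilon$.
\end{theorem}

Nothing is assumed here about the height jump away from $D$.

Both theorems rest on the fact that (N) does, after all, restrict the number of moduli. Write $\mu(\sigma)$ for the dimension of the image of the map from the base to the universal abelian variety defined by $\sigma$ (see section \ref{sec:moduli}).

\begin{theorem}\label{thm:moduli}
Let $M$ be a smooth projective complex variety, and let $G/M$ be a semiabelian scheme whose generic fibre is a geometrically simple abelian variety of dimension $g$. If some fibre of $G$ is not abelian, then $\mu(\sigma)\le g$ for every $\sigma\in G(M)$ of infinite order.
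\end{theorem}

In particular, if the fibres of such a $G$ depend on more than $g$ moduli then $G(M)$ is a torsion group.

We do not prove Holmes's conjecture in general. Even under (N) one case is left open, in which $d>1$ and $A_\sigma$ has good reduction everywhere; see section \ref{sec:limits}. We also do not treat the global function fields which are allowed in \cite{Hol16}.

The argument is organised as follows. In section \ref{sec:reformulating} we determine exactly when $\hh_\sigma$ dominates the height of a rational function. This is a fairly direct application of \cite{Gao20} and \cite{DGH21}, and the positive half may well be known to experts. Section \ref{sec:bounding} is the heart of the paper, and proves theorem \ref{thm:moduli} by perturbing the Betti map in the direction of a vanishing cycle. The search for compact subvarieties of small codimension in that proof was suggested by work on compact subvarieties of $\ca A_g$, especially that of Grushevsky, Mondello, Salvati Manni and Tsimerman \cite{GMST24}; see also Keel and Sadun \cite{KS03}. In section \ref{sec:sparsity} we deduce the arithmetic statements, using Faltings's finiteness theorem for the factors which do not degenerate.

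\subsection{Conventions}
We fix a number field $K$ and an algebraic closure $\bar K\sub\bb C$. Varieties are geometrically integral and quasi-projective, and $\h$ is the absolute logarithmic Weil height. Every abelian scheme comes with a symmetric relatively ample line bundle, which defines a polarisation and a fibrewise N\'eron--Tate height $\hh$. For a homomorphism $p$ of abelian schemes there is a constant $c$ with $\hh(p(x))\le c\,\hh(x)$ for all algebraic points $x$. Hence we may always replace $\sigma$ by a positive multiple, and a lower bound for $\hh_{p(\sigma)}$ gives one for $\hh_\sigma$.

\section{Reformulating the problem in terms of moduli}\label{sec:reformulating}

In this section $U$ is a smooth variety, $A/U$ is an abelian scheme, and $\sigma\in A(U)$ has infinite order. No compactification is involved.

\subsection{Counting the moduli of a section}\label{sec:moduli}

Some positive multiple $n\sigma$ lies in $A_\sigma$ and generates it. By a \emph{quotient of $\sigma$} we mean a pair $(A',\sigma')$, where $A'$ is a non-zero quotient of $A_\sigma$ over an algebraic closure of the function field of $U$, and $\sigma'$ is the image of $n\sigma$. Thus $\sigma'$ generates $A'$.

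Over a finite \'etale cover $U'$ of a dense open of $U$, the variety $A'$ spreads out to a polarised abelian scheme with level $3$ structure. The section $\sigma'$ then defines a \emph{moduli map} from $U'$ to the total space of the universal abelian variety, and we let $\mu(\sigma')$ be the dimension of its image. This is the least transcendence degree, over the constants, of a field of definition of $(A',\sigma')$. It is therefore independent of the choices, and unchanged by isogenies. If $A'$ is isotrivial then $\mu(\sigma')\le\dim A'$. We call $\sigma$ \emph{constant} if $\mu=0$ for the pair $(A_\sigma,n\sigma)$.

\begin{definition}
We say $\sigma$ is \emph{wide} if $\mu(\sigma')>\dim A'$ for every quotient $(A',\sigma')$ of $\sigma$.
\end{definition}

Next we recall the Betti map, for which see \cite{ACZ20,Gao20}. We work over $\bb C$, and assume that $\sigma$ generates the generic fibre. Let $\tilde U$ be the universal cover of $U(\bb C)$, and let $V_{\bb Z}$ be the first homology group of a fibre of $A$. Parallel transport identifies the pullback of $\Lie A$ to $\tilde U$ with the constant real vector bundle with fibre $V_{\bb R}$. Multiplication by $i$, and a holomorphic logarithm of $\sigma$, then become real analytic maps
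\[
I\colon\tilde U\to\on{End}(V_{\bb R}),\qquad b\colon\tilde U\to V_{\bb R}.
\]
The map $b$ is the \emph{Betti map}, and we write $2\rho(\sigma)$ for the generic rank of $db$. The pair $(b,I)$ lifts the moduli map to the universal cover of the universal abelian variety, so
\begin{equation}\label{eq:mu_rank}
\text{the generic rank of } d(b,I) \text{ is } 2\mu(\sigma).
\end{equation}

\begin{theorem}[Gao {\cite[theorem 1.1]{Gao20}}]\label{thm:gao}
Suppose that $U$ is a complex variety and that $\sigma$ generates the generic fibre, which has dimension $g$. Then $\rho(\sigma)$ is the minimum of $g$ and of the numbers $g+\mu(\sigma')-\dim A'$, as $(A',\sigma')$ runs over the quotients of $\sigma$. In particular, if the generic fibre is geometrically simple then $\rho(\sigma)=\min\{g,\mu(\sigma)\}$.
\end{theorem}

\subsection{Heights and moduli}

\begin{theorem}[Dimitrov--Gao--Habegger {\cite[theorem 1.6]{DGH21}}]\label{thm:dgh}
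Let $X$ be a smooth locally closed subvariety of a projective space over $\bar K$. Let $\tau$ be a section of a principally polarised abelian scheme over $X$ with level $3$ structure, and suppose that $\rho(\tau)=\dim X$. Then there is a constant $c$ such that $\h(x)\le c(\hh_\tau(x)+1)$ for all $\bar K$-points $x$ of a dense open of $X$.
\end{theorem}

Let $U$ be defined over $K$. We consider two kinds of lower bound, each required to hold at all $\bar K$-points of some dense open of $U$, with constants $c>0$ and $c'$:
\begin{align}
\hh_\sigma&\ge c, \label{eq:constant_bound}\\
\hh_\sigma&\ge c\cdot\h\circ f-c'\quad\text{for some non-constant }f\in\bar K(U).\label{eq:function_bound}
\end{align}
Either implies that $(A/U,\sigma)$ has sparse small points. By Northcott's theorem, \eqref{eq:function_bound} implies that $\tor_\epsilon(d)$ is not Zariski dense for any $d$ and any $\epsilon$.

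\begin{lemma}\label{lem:heights}
Let $(A',\sigma')$ be a quotient of $\sigma$ with $\rho(\sigma')=\mu(\sigma')$. By theorem \ref{thm:gao}, this holds in particular if $A'$ is simple and $\mu(\sigma')\le\dim A'$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\mu(\sigma')=0$ then \eqref{eq:constant_bound} holds, and if $\mu(\sigma')>0$ then \eqref{eq:function_bound} holds.
\item For a suitable finite \'etale cover $U'$ of a dense open of $U$ there is a constant $c$ such that $\h_F(A'_{s'})\le c(\hh_\sigma(s)+1)$ whenever $s'\in U'(\bar K)$ lies over $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
An isogeny of degree $N$ changes $\h_F$ by at most $\frac12\log N$, so we may assume that $A'$ is principally polarised. Let $m$ be the moduli map on $U'$. After shrinking, $m$ is a dominant map to a smooth locally closed subvariety $X$ of the universal abelian variety, which we embed in a projective space. The tautological section $\tau$ over $X$ pulls back to $\sigma'$, so $\rho(\tau)=\rho(\sigma')=\dim X$. After shrinking again, theorem \ref{thm:dgh} gives
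\begin{equation}\label{eq:moduli_height}
\h(m(s'))\le c_1(\hh_{\sigma'}(s')+1)\le c_2(\hh_\sigma(s)+1).
\end{equation}
The Faltings height is bounded above by a linear function of the height of the moduli point \cite{Fal83,Paz12}, which gives (2).

If $X$ is a point then $\hh_{\sigma'}$ is the height of one fixed point of infinite order, which gives \eqref{eq:constant_bound}. Otherwise let $f'$ be the pullback to $U'$ of a non-constant rational function on $X$. Some coefficient $f$ of the characteristic polynomial of $f'$ over $\bar K(U)$ is non-constant. On a dense open we have $\h(f(s))\le\sum_{s'\mapsto s}\h(f'(s'))+O(1)$, so \eqref{eq:function_bound} follows from \eqref{eq:moduli_height}.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
One of the bounds \eqref{eq:constant_bound}, \eqref{eq:function_bound} holds if and only if $\sigma$ is not wide.
\end{proposition}
\begin{proof}
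Suppose that $\sigma$ is not wide, and choose a quotient minimising $\mu(\sigma')-\dim A'$. The minimum is at most $0$. Every quotient of $\sigma'$ is a quotient of $\sigma$, so theorem \ref{thm:gao} gives $\rho(\sigma')=\mu(\sigma')$, and lemma \ref{lem:heights} applies.

Suppose now that $\sigma$ is wide. Both bounds persist on covers of $U$. We may therefore assume that $\sigma$ generates the generic fibre, of dimension $g$, and that all abelian subvarieties of the geometric generic fibre come from abelian subschemes of $A$. Theorem \ref{thm:gao} gives $\rho(\sigma)=g$. Let $U_0\sub U(\bb C)$ be the dense open set, in the analytic topology, on which $db$ is surjective. The points at which $b\in V_{\bb Q}$ are dense in $U_0$, and these are the points at which $\sigma$ is torsion. The loci $\{n\sigma=0\}$ are defined over $\bar K$, so their $\bar K$-points are together Zariski dense. This rules out \eqref{eq:constant_bound}.

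Suppose that \eqref{eq:function_bound} holds. We shrink $U$ so that it holds everywhere and $f\colon U\to\bb A^1$ is a smooth morphism. On each irreducible component of $\{n\sigma=0\}$ the algebraic values of $f$ have bounded height, so $f$ is constant there. Thus $df$ vanishes on $\ker db$ at a dense set of points of $U_0$, and hence on all of $U_0$.

By avoiding countably many proper analytic subsets, we choose $s\in U_0$ such that $\sigma(s)$ generates $A_s$, every abelian subvariety of $A_s$ comes from an abelian subscheme of $A$, and the moduli map of every quotient has maximal rank at $s$. Let $F$ be the component through $s$ of the fibre of $f$, a complex variety. Then $\sigma|_F$ generates the generic fibre of $A_F$, and its quotients are restrictions of quotients of $\sigma$. Since $\ker db$ is tangent to $F$ along $F\cap U_0$, we have $\rho(\sigma|_F)=g-1$. By theorem \ref{thm:gao} there is a quotient with $\mu(\sigma'|_F)=\dim A'-1$. But $F$ has codimension one and passes through $s$, so $\mu(\sigma')\le\mu(\sigma'|_F)+1=\dim A'$. This contradicts wideness.
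\end{proof}

\begin{corollary}\label{cor:small_base}
If $\dim U\le\dim A_\sigma$ then $(A/U,\sigma)$ has sparse small points.
\end{corollary}
\begin{proof}
The pair $(A_\sigma,n\sigma)$ has at most $\dim U$ moduli, so $\sigma$ is not wide.
\end{proof}

\section{Bounding the moduli of a section which extends over the boundary}\label{sec:bounding}

In this section we work over $\bb C$, in the analytic topology. Let $M$ be a smooth projective variety, let $U\sub M$ be the complement of a strict normal crossings divisor, and let $G/M$ be a semiabelian scheme of relative dimension $g$ such that $A=G_U$ is a polarised abelian scheme. Write $T_s$ for the toric part of $G_s$.

The map $\exp\colon\Lie G\to G$ is a surjective local isomorphism of complex manifolds. Hence the preimage $\Lambda$ of the zero section is a closed submanifold of the total space of $\Lie G$, and $\Lambda\to M$ is a local isomorphism. Its fibres are the groups $\Lambda_s=H_1(G_s,\bb Z)$, and over $U$ its local sections are the flat integral vectors. Put
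\[
W_s=\Lambda_s\cap\Lie T_s=H_1(T_s,\bb Z).
\]
A \emph{vanishing cycle} is a non-zero element of some $W_s$.

The polarisation gives a positive definite hermitian form $H$ on $\Lie A$. We write $\abs v^2=H(v,v)$ and $E=\on{Im}H$. Thus $E(iv,v)=\abs v^2$, and $E$ takes integer values on $\Lambda_s$ for $s\in U$.

\subsection{Strategy}

If $\sigma$ has more than $g$ moduli then the fibres of its Betti map have positive dimension. We want to show that $A$ does not vary along them. The torsion fibres are cut out by the $g$ equations $n\sigma=0$. We perturb these to
\[
n\sigma=\exp(in\xi e),
\]
where $e\in\Lambda$ is close to a vanishing cycle and $\xi$ is a large real number. Because $\sigma$ extends over the boundary, the perturbed equations have compact sets of solutions in $\Lambda$. On such a set the plurisubharmonic function $\abs e^2$ is constant, and this forces part of the period matrix to be constant. Monodromy then gives the same conclusion for the whole period matrix.

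\subsection{Periods near the boundary}

We use the standard local description of a semiabelian degeneration; see \cite[chapters II and III]{FC90} and the nilpotent orbit theorem \cite{Sch73}. Let $s_0\in M$ and put $r=\dim T_{s_0}$. Take a small coordinate polydisc $\Delta$ centred at $s_0$, with $\Delta\setminus U=\{q_1\cdots q_k=0\}$. Choose a rational symplectic basis of the homology of a nearby abelian fibre whose first $r$ vectors span $W_{s_0}\otimes\bb Q$. Its first $g$ vectors form a holomorphic frame of $\Lie G$ over $\Delta$. In this frame the other $g$ vectors are the columns of a period matrix
\[
\tau=\sum_{j=1}^k\frac{\log q_j}{2\pi i}B_j+\tau_0 .
\]
The $B_j$ are rational, symmetric and positive semi-definite. They vanish outside the top left $r\times r$ block, and their sum is positive definite on that block. The matrix $\tau_0$ is holomorphic on $\Delta$, and the bottom right block of $\tau_0(s_0)$ is a period matrix of $G_{s_0}/T_{s_0}$. We put
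\[
Y=\on{Im}\tau=\sum_j y_jB_j+\on{Im}\tau_0,\qquad y_j=-\frac{\log\abs{q_j}}{2\pi},
\]
so that $H(v,w)=v^{\mathsf T}Y^{-1}\bar w$. There is an integer $m\ge1$ such that $\Lambda_s\sub\frac1m(\bb Z^g+\tau\bb Z^g)$ for all $s\in\Delta\cap U$. Real and imaginary parts of vectors over $\Delta$ are taken in this frame.

\begin{lemma}\label{lem:norm}
The form $H$ extends to a continuous positive semi-definite hermitian form on $\Lie G$, whose kernel at $s$ is $\Lie T_s$. Consequently $E$ takes integer values on every $\Lambda_s$, and $e\in\Lambda_s$ has $\abs e=0$ if and only if $e\in W_s$.
\end{lemma}
\begin{proof}
As $s\in U$ tends to $s_0$, every $y_j$ tends to infinity. The least eigenvalue of the top left block of $Y$ therefore tends to infinity, while the other blocks converge. Let $Y'$ be the limit of the bottom right block; it is positive definite. Block inversion shows that $Y^{-1}$ tends to $\on{diag}(0,Y'^{-1})$. So $H$ has a limit at every point of $M$, with the stated kernel. The assertion about $E$ follows by continuity, since $\Lambda\to M$ is a local isomorphism.
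\end{proof}

\begin{lemma}\label{lem:psh}
The function $e\mapsto\abs e^2$ is plurisubharmonic on $\Lambda$. If $e\in V_{\bb Z}$ and $\abs e^2$ is constant along a holomorphic disc in $\tilde U$, then $Ie\in V_{\bb R}$ is constant along that disc.
\end{lemma}
\begin{proof}
We may assume $e\neq0$. Over $\tilde U$, form the period matrix $\tau=X+iY$ for a real symplectic basis whose first vector is $e$. Then $e$ is a constant real column vector, and $\abs e^2=e^{\mathsf T}Y^{-1}e$. Put $t=Y^{-1}e$. On a disc with coordinate $z$ we have $\partial_zY=\tau'/2i$ and $\partial_z\partial_{\bar z}Y=0$, so
\[
\partial_z\partial_{\bar z}\abs e^2=\tfrac12(\tau't)^{\mathsf T}Y^{-1}\overline{(\tau't)}\ge0 .
\]
This proves plurisubharmonicity over $U$. It extends over the boundary divisor because the function is continuous.

If $\abs e^2$ is constant on the disc then $\tau't=0$, so $dX\cdot t=dY\cdot t=0$. Hence $dt=-Y^{-1}dY\cdot t=0$ and $d(Xt)=0$. Since $ie=-Xt+\tau t$, the flat coordinates of $Ie$ are $(-Xt,t)$, and these are constant.
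\end{proof}

The norm degenerates at the boundary, so periods of bounded norm need not be bounded. The next lemma says that their imaginary parts are.

\begin{lemma}\label{lem:imaginary}
After shrinking $\Delta$, for every $B>0$ the vector $\on{Im}\lambda$ is bounded as $\lambda$ runs over the points of $\Lambda$ above $\Delta$ with $\abs\lambda<B$.
\end{lemma}
\begin{proof}
Shrink $\Delta$ so that $\tau_0$ and $Y^{-1}$ are bounded and all $y_j\ge0$. By density it is enough to consider $\lambda$ above $U$. Then $\on{Im}\lambda=Yt$ with $t\in\frac1m\bb Z^g$, and
\[
t^{\mathsf T}Yt\le\abs\lambda^2<B^2 .
\]
As $Y^{-1}$ is bounded, $t$ lies in a finite set. It follows that the sum $\sum_jy_j\,t^{\mathsf T}B_jt$ is bounded, and its terms are non-negative. For each $j$, either $t^{\mathsf T}B_jt=0$, in which case $B_jt=0$, or $y_j$ is bounded. In both cases $y_jB_jt$ is bounded, and so $Yt$ is bounded.
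\end{proof}

\subsection{Constructing compact subvarieties}

For theorem \ref{thm:one_divisor} we must allow sections which extend over only part of the boundary.

\begin{definition}\label{def:cusp}
We say $\sigma\in A(U)$ \emph{extends near a cusp} if there are a closed subset $\Omega\sub\Lambda$ and a $\delta>0$ such that
\begin{enumerate}[label=(\roman*)]
\item $\Omega$ contains a vanishing cycle;
\item $\abs e\ge\delta$ for all $e$ in the topological boundary of $\Omega$ in $\Lambda$;
\item $\sigma$ extends to a section of $G$ over an open neighbourhood of the closure $P$ of the image of $\Omega$ in $M$.
\end{enumerate}
\end{definition}

If $\sigma\in G(M)$ and some fibre of $G$ is not abelian, we can take $\Omega=\Lambda$.

Suppose that $\sigma$ extends near a cusp. Fix a continuous positive definite hermitian norm $\norm{\cdot}$ on $\Lie G$ with $\abs{\cdot}\le\norm{\cdot}$. Since $P$ is compact, there is a constant $c$ such that for each $s\in P$ the point $\sigma(s)$ has a logarithm $u$ with $\norm u<c$. We call such a logarithm \emph{small}. Decreasing $\delta$, we assume that $c\delta<1/2$.

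\begin{proposition}\label{prop:compact}
Let $n\ge1$ be an integer and let $\xi>2/\delta^2$ be real. For $e\in\Omega$ lying over $s\in M$, consider the equation
\begin{equation}\label{eq:perturbed}
n\sigma(s)=\exp(in\xi e).
\end{equation}
Let $e_0\in\Omega$ be a solution with $\abs{e_0}<\delta/2$. Then there is a compact analytic subset $F\sub\Lambda$ which coincides near $e_0$ with the set of solutions of \eqref{eq:perturbed}.
\end{proposition}
\begin{proof}\leavevmode
\step{1}{finding a function which is locally constant on the solutions}
Put $\Omega_\delta=\{e\in\Omega:\abs e\le\delta\}$. For $e\in\Omega_\delta$ over $s$, choose a small logarithm $u$ of $\sigma(s)$ and define
\[
\psi(e)=E(i\xi e-u,e)=\xi\abs e^2-E(u,e).
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:half}
\abs{E(u,e)}\le c\delta<1/2 .
\end{equation}
Two choices of $u$ differ by an element of $\Lambda_s$, so the corresponding values of $E(u,e)$ differ by an integer. By \eqref{eq:half} they are equal. Thus $\psi$ is well defined. It is continuous, because $u$ can locally be chosen continuously.

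If $e\in\Omega_\delta$ solves \eqref{eq:perturbed} then
\begin{equation}\label{eq:lambda}
\lambda=n(i\xi e-u)\in\Lambda_s,
\end{equation}
and so $n\psi(e)=E(\lambda,e)\in\bb Z$. Hence $\psi$ is locally constant on the solutions in $\Omega_\delta$. Let $F$ be the set of those solutions for which $\psi(e)=\psi(e_0)$. It is closed in $\Lambda$.

\step{2}{checking that $F$ is analytic}
For $e\in F$, the inequality \eqref{eq:half} gives
\[
\abs e^2<\abs{e_0}^2+\frac1\xi<\frac{\delta^2}4+\frac{\delta^2}2<\delta^2 .
\]
By condition (ii) of definition \ref{def:cusp}, $F$ lies in the interior of $\Omega_\delta$. Near each of its points it is therefore the set of solutions of the holomorphic equation \eqref{eq:perturbed}.

\step{3}{checking that $F$ is compact}
The set $F$ is closed in $\Lie G$, and $M$ is compact. So it is enough to bound the coordinates of the points of $F$ above a small polydisc $\Delta$ as in lemma \ref{lem:imaginary}. Let $e$ be such a point, and define $\lambda$ by \eqref{eq:lambda}. We have $\abs e\le\delta$ and $\abs\lambda\le n(\xi\delta+c)$, so the lemma bounds both $\on{Im}e$ and $\on{Im}\lambda$. The coordinates of $u$ are bounded too. Taking imaginary parts in \eqref{eq:lambda} gives
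\[
\xi\on{Re}e=\tfrac1n\on{Im}\lambda+\on{Im}u,
\]
so $\on{Re}e$ is bounded.
\end{proof}

\subsection{Proof of theorem \ref{thm:moduli}}

After blowing up to make the boundary a strict normal crossings divisor, theorem \ref{thm:moduli} is the case $\Omega=\Lambda$ of the following.

\begin{theorem}\label{thm:cusp}
Suppose that the generic fibre of $A$ is geometrically simple, and that $\sigma\in A(U)$ has infinite order and extends near a cusp. Then $\mu(\sigma)\le g$.
\end{theorem}
\begin{proof}
Suppose that $\mu(\sigma)>g$. By theorem \ref{thm:gao}, $db$ is surjective on a dense open subset of $\tilde U$. Let $\Theta$ be the pullback along $b$ of a constant volume form on $V_{\bb R}$. At a point where $db$ is surjective, a $1$-form $\alpha$ vanishes on $\ker db$ if and only if $\Theta\wedge\alpha=0$. Consider the $\bb Q$-vector space
\[
V_0=\{v\in V_{\bb Q}:\Theta\wedge d(Iv)=0\text{ on }\tilde U\}.
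\]

\step{1}{showing that $V_0\ne0$}
The vanishing cycle in $\Omega$ has norm $0$, so it is an interior point of $\Omega$. Moving it slightly, we find a non-zero $e\in V_{\bb Z}$ and a small non-empty open set $N\sub\tilde U$ over which $db$ is surjective, $e$ lies in the interior of $\Omega$, and $\abs e<\delta/2$. Put
\[
\beta=b-\xi Ie\colon N\to V_{\bb R}.
\]
At a fixed point of $N$, some maximal minor of $d\beta$ is a polynomial in $\xi$ which is non-zero at $\xi=0$. We can therefore fix $\xi>2/\delta^2$, and shrink $N$, so that $\beta$ is a submersion. In particular $\beta^{-1}(V_{\bb Q})$ is dense in $N$.

Let $s\in\beta^{-1}(V_{\bb Q})$, and choose $n\geq 1$ with $n\beta(s)\in V_{\bb Z}$. Along the local section $e$ of $\Lambda$, equation \eqref{eq:perturbed} says exactly that $n\beta\in V_{\bb Z}$. So by proposition \ref{prop:compact}, the fibre of $\beta$ through $s$ is identified near $s$ with an open subset of a compact analytic set $F\sub\Lambda$.

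By the maximum principle and lemma \ref{lem:psh}, the norm is constant on each irreducible component of $F$. By the second part of that lemma, $d(Ie)$ vanishes on the tangent spaces of our fibre at the regular points of $F$. These points are dense, so $d(Ie)$ vanishes on $\ker d\beta$ at $s$. Then so does $db=d\beta+\xi\,d(Ie)$. The kernels of $d\beta$ and $db$ both have codimension $2g$, and hence they are equal at $s$. We conclude that $\Theta\wedge d(Ie)=0$ at $s$.

By density this identity holds on $N$, and by real analyticity it holds on $\tilde U$. Thus $e\in V_0$.

\step{2}{showing that $V_0=V_{\bb Q}$}
For $\gamma\in\pi_1(U)$ we have $I(\gamma s)=\gamma I(s)\gamma^{-1}$, and $b(\gamma s)-\gamma b(s)$ is constant. It follows that $V_0$ is stable under monodromy.

Let $\ca E=\on{End}_{\pi_1(U)}(V_{\bb Q})$. By the theorem of the fixed part \cite[4.1.2]{Del71}, $\ca E$ is a sub-Hodge structure of $\on{End}(V_{\bb Q})$, and its Hodge structure does not depend on the point of $\tilde U$. So for $\alpha\in\ca E$ the endomorphism $\alpha'=I\alpha I^{-1}$ is constant. Then $d(I\alpha v)=\alpha'd(Iv)$, which shows that $V_0$ is stable under $\ca E$.

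The monodromy representation is semisimple \cite[4.2.6]{Del71}. Hence $V_0$ is a sum of isotypic components, and is the image of a central idempotent $p\in\ca E$. Conjugation by $\cos\theta+I\sin\theta$ is a continuous action of the circle on the algebra $\ca E\otimes\bb R$, so it fixes each of the finitely many central idempotents. Thus $p$ commutes with $I$, and so $p\in\on{End}(A)\otimes\bb Q$ by \cite[4.4.3]{Del71}. As the generic fibre is simple and $p\ne0$, we have $p=1$.

\step{3}{concluding}
By step 2, $\ker db\sub\ker dI$ wherever $db$ is surjective. The generic rank of $d(b,I)$ is therefore $2g$. Now \eqref{eq:mu_rank} gives $\mu(\sigma)=g$, a contradiction.
\end{proof}

\section{Sparsity of small points}\label{sec:sparsity}

\subsection{The simple factors of a semiabelian family}

Let $S/K$ be a smooth projective variety, and let $A'$ be an abelian variety over an algebraic closure of $K(S)$. We use two standard facts.
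\begin{itemize}
\item By Gabber's lemma \cite{Del85} and resolution of singularities, there are a smooth projective $M/\bar K$ and a generically finite surjection $M\to S_{\bar K}$ such that $A'$ comes from a semiabelian scheme $G'/M$, abelian outside a strict normal crossings divisor.
\item Over a normal noetherian base, a homomorphism between the generic fibres of two semiabelian schemes extends uniquely \cite[I.2.7]{FC90}.
\end{itemize}
We say that $A'$ \emph{degenerates} if some fibre of $G'$ is not abelian. By the second fact this depends only on the isogeny class of $A'$, and not on $M$. Moreover $A'$ degenerates if and only if one of its simple factors does, and an isotrivial abelian variety does not degenerate.

In the next three lemmas $S$, $U$, $G$ and $\sigma$ are as in theorem \ref{thm:main}.

\begin{lemma}\label{lem:degenerate_factor}
If $(A',\sigma')$ is a quotient of $\sigma$ such that $A'$ is simple and degenerates, then $1\le\mu(\sigma')\le\dim A'$.
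\end{lemma}
\begin{proof}
By Poincar\'e reducibility, a multiple of the map $A_\sigma\to A'$ extends to the geometric generic fibre of $G$. For a suitable $M$ it extends further to a homomorphism $G_M\to G'$. So a multiple of $\sigma'$ lies in $G'(M)$, and theorem \ref{thm:moduli} gives the upper bound. The lower bound holds because $A'$ is not isotrivial.
\end{proof}

\begin{lemma}\label{lem:extends}
Let $B$ be an abelian subvariety of the generic fibre of $G/S$. If $B$ does not degenerate, then it extends to an abelian scheme over $S$.
\end{lemma}
\begin{proof}
Consider the action on a Tate module of $B$ of the inertia group at a prime divisor of $S$. It is unipotent because $G$ is semiabelian, and it has finite image because $B$ does not degenerate. So it is trivial, and $B$ has good reduction in codimension one. Since $S$ is regular of characteristic zero, Grothendieck's purity theorem \cite[\S4]{Gro66} extends $B$ over $S$.
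\end{proof}

The following is a familiar application of Faltings's theorem.

\begin{lemma}\label{lem:faltings}
If $U(K)$ is Zariski dense in $U$, then every simple factor of the geometric generic fibre of $G$ either degenerates or is isotrivial.
\end{lemma}
\begin{proof}
Let $B$ be the sum of those simple abelian subvarieties of the geometric generic fibre which do not degenerate. It is Galois stable, and hence defined over $K(S)$. By lemma \ref{lem:extends} it extends to a polarised abelian scheme over $S$. This spreads out over a projective model of $S$ over $\ca O_K[1/N]$, for some $N$. Every $s\in S(K)$ extends to a section of the model, so $B_s$ has good reduction outside $N$.

There are only finitely many polarised abelian varieties over $K$ of given dimension and degree with good reduction outside $N$ \cite{Fal83}. The map from $S$ to the coarse moduli space thus takes finitely many values on a dense set, and so is constant.
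\end{proof}

\subsection{Proof of the main theorem \ref{thm:main}}

\begin{proof}[Proof of parts (1) and (2)]\leavevmode
\step{1}{subvarieties with dense rational points}
Let $Y\sub U$ be a closed subvariety in which $Y(K)$ is Zariski dense, and suppose that $\sigma|_Y$ has infinite order. The hypotheses of the theorem are inherited by a resolution of the closure of $Y$ in $S$. Over an algebraic closure of $K(Y)$, choose an isogeny from $A_{\sigma|_Y}$ to a product of simple abelian varieties $A_1\times\dots\times A_k$. This gives quotients $(A_j,\sigma_j)$ of $\sigma|_Y$.

By lemma \ref{lem:faltings}, each $A_j$ degenerates or is isotrivial. In both cases $\mu(\sigma_j)\le\dim A_j$, using lemma \ref{lem:degenerate_factor} in the first. So lemma \ref{lem:heights} applies to every $(A_j,\sigma_j)$, with the following consequences.
\begin{enumerate}[label=(\alph*)]
\item If $\sigma|_Y$ is not constant then some $\mu(\sigma_j)$ is positive. Hence for every $\epsilon$ there is a dense open of $Y$ disjoint from $\tor_\epsilon(1)$.
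\item If $\sigma|_Y$ generates the generic fibre of $G_Y$, then $\h_F(G_s)\le c_Y(\hh_\sigma(s)+1)$ on a dense open of $Y$, for some constant $c_Y$. Indeed $\h_F$ is additive in products, and our fixed isogeny changes it by a bounded amount.
\end{enumerate}
If $\sigma|_Y$ is constant, then $\hh_\sigma$ is a positive constant on a dense open of $Y$.

\step{2}{noetherian induction}
Fix $\epsilon>0$. We claim that for every closed $Y\sub U$ the following three statements hold on $Y(K)$:
\begin{itemize}
\item $\hh_\sigma$ takes finitely many values in $[0,\epsilon]$;
\item the torsion values of $\sigma$ have bounded order;
\item $\h_F(G_s)/(\hh_\sigma(s)+1)$ is bounded above at the points where $\sigma(s)$ generates $G_s$.
\end{itemize}
(The second was proved by another method in \cite{Hol17}.) We may replace $Y$ by an irreducible component of the closure of $Y(K)$. By noetherian induction it then suffices to prove the statements on a dense open of $Y$.

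The first two are clear if $\sigma|_Y$ is torsion or constant, and otherwise they follow from (a). The third follows from (b) if $\sigma|_Y$ generates the generic fibre. If it does not, then $\sigma(s)$ fails to generate $G_s$ for all $s$ in a dense open, and there is nothing to prove.

\step{3}{concluding}
Take $Y=U$ in the claim. This gives the first assertion of (1). It also gives $\epsilon_0>0$ and $n\ge1$ such that every $s\in U(K)$ satisfies $n\sigma(s)=0$ or $\hh_\sigma(s)>\epsilon_0$. Hence $\tor_{\epsilon_0}(1)$ lies in the proper closed subset $\{n\sigma=0\}$. The last assertion of (1) is trivial if $U(K)$ is not dense, and otherwise it is (a). Finally, if $\sigma(s)$ generates $G_s$ then $\hh_\sigma(s)>\epsilon_0$, so (2) follows from the third statement.
\end{proof}

\begin{proof}[Proof of part (3)]
By lemma \ref{lem:extends} the variety $A_\sigma$ degenerates, so one of its simple quotients does. Lemmas \ref{lem:degenerate_factor} and \ref{lem:heights} then give the bound \eqref{eq:function_bound}.
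\end{proof}

\begin{proof}[Proof of part (4)]
The case $\dim S\le\dim A_\sigma$ is corollary \ref{cor:small_base}. In the other two cases it is enough, by proposition \ref{prop:dichotomy}, to show that $\sigma$ is not wide. Suppose that it is. By purity $A_\sigma$ extends to an abelian scheme $B/S$, which is not isotrivial.

By the theorem of the fixed part, the monodromy group of $B/S$ is infinite. The identity component of its Zariski closure is semisimple \cite[4.2.9]{Del71}. Hence $\pi_1(S(\bb C))$ is not virtually solvable.

It remains to show that (P) fails, and here we follow the line of argument of \cite{Hol16}. As $S$ is regular, we may assume after taking a multiple that $\sigma\in B(S)$. Let $\ca L$ be a symmetric, rigidified, relatively ample line bundle on $B$. We use it to define the height, and put $L=\sigma^*\ca L$. Since $B$ is projective and $[2]^*\ca L\cong\ca L^{\otimes4}$, Tate's limit argument gives $\hh_\sigma=\h_L+O(1)$.

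The class $c_1(L)$ is represented by a positive multiple of the pullback of the Betti form (see \cite{Mok91} and \cite[\S2]{DGH21}). This pullback is semi-positive, and it is non-zero because $\rho(\sigma)=\dim A_\sigma>0$. So $L\cdot H^{\dim S-1}>0$ for every ample $H$. If (P) held, some $L^{\otimes n}$ would have two independent sections. Their ratio $f$ would satisfy $\h\circ f\le n\h_L+O(1)$ on a dense open. This is the bound \eqref{eq:function_bound}, contradicting proposition \ref{prop:dichotomy}.
\end{proof}

\subsection{Alignment along one divisor}\label{sec:one_divisor}

Let $C/S$ be a generically smooth nodal curve, with $C$ and $S$ regular. Near a node of a geometric fibre $C_s$ the curve has an equation $xy=z$, where $z$ is part of a system of local coordinates on $S$. We label the corresponding edge of the dual graph $\Gamma_s$ by $z$, taken up to units. In this situation $C/S$ is \emph{aligned} at $s$ if in every circuit of $\Gamma_s$ all edges have the same label.

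If $C/S$ is aligned over an open $S'\sub S$, then the jacobian has a N\'eron model over $S'$ \cite{Hol19}. This model is of finite type \cite{Hol17}, and its identity component is the restriction of the semiabelian scheme $G=\on{Pic}^0_{C/S}$ of line bundles of multidegree zero. Every section of the jacobian therefore has a multiple which extends to $G(S')$.

\begin{proof}[Proof of theorem \ref{thm:one_divisor}]
We may assume that $\sigma$ extends to $G(S')$ for an open $S'\supseteq D$. After enlarging $K$ and replacing $D$ by a component, we may also assume that $D$ is geometrically irreducible. Define $\Lambda\sub\Lie G$ over $S(\bb C)$ as in section \ref{sec:bounding}, and let $\ca W\sub\Lambda$ be the set of vanishing cycles. These definitions do not need a normal crossings boundary.

\step{1}{finding compact open subsets of $\ca W$}
Let $s\in D(\bb C)$, and let $z_1,\dots,z_k$ be the distinct labels on $\Gamma_s$. The group $W_s=H^1(\Gamma_s,\bb Z)$ is generated by the oriented edges. Let $W_{s,j}$ be the subgroup generated by those with label $z_j$. Every circuit has a single label, so
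\[
W_s=W_{s,1}\oplus\dots\oplus W_{s,k}.
\]
We extend elements of $W_s$ to local sections of $\Lambda$. For $s'$ near $s$, the group $W_{s'}$ is generated by the edges whose nodes persist at $s'$. Thus
\begin{equation}\label{eq:nearby}
W_{s'}=\bigoplus_{z_j(s')=0}W_{s,j}.
\end{equation}

For $m\ge1$, let $Z_m$ be the set of non-zero $e\in W_s$, with $s\in D(\bb C)$, which are sums of at most $m$ oriented edges sharing a label that cuts out a branch of $D$. Over a small neighbourhood of $s$, the set $Z_m$ is a finite union of pieces. Each piece is the restriction to a branch $\{z_j=0\}$ of the local section of $\Lambda$ through a non-zero $e\in W_{s,j}$. So $Z_m$ is proper over $D(\bb C)$, and hence compact. By \eqref{eq:nearby}, the local section through such an $e$ meets $\ca W$ exactly above $\{z_j=0\}$. So $Z_m$ is open in $\ca W$.

At a general point $s$ of $D$ there is only one label, so every vanishing cycle at $s$ lies in some $Z_m$.

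\step{2}{passing to a simple factor}
Write $A_\sigma$, up to isogeny and over a finite extension of $K(S)$, as a product of geometrically simple abelian subvarieties. Choose $M\to S_{\bar K}$ over which they all have semiabelian models, with a strict normal crossings boundary. The reduction of $A_\sigma$ along $D$ is semistable and bad, so it remains bad along any prime divisor of $M$ dominating $D$. Hence one of the simple subvarieties $A'$ has a model $G'/M$ with a non-abelian fibre above a general point of $D$.

We have homomorphisms $\iota\colon G'\to G_M$ and $p\colon G_M\to G'$ whose composite $p\circ\iota$ is multiplication by a positive integer. The map $p$ sends $A_\sigma$ onto $A'$. So, up to a multiple, $(A',p(\sigma))$ is a quotient $(A',\sigma')$ of $\sigma$, and $\sigma'$ extends to $G'$ over the preimage of $S'$.

\step{3}{checking that $\sigma'$ extends near a cusp}
Define $\Lambda'$ and $\ca W'$ from $G'$. The map $\iota$ is injective on the Lie algebra of every fibre, and $M\to S_{\bar K}$ is proper. So $\iota$ induces a proper map $\Lambda'\to\Lambda$, and this map takes $\ca W'$ into $\ca W$. Let $Z'$ be the preimage of $Z_m$ in $\ca W'$. By steps 1 and 2 it is non-empty for large $m$.

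The zero section is open and closed in $\Lambda'$. Lemma \ref{lem:norm} therefore shows that $\ca W'$ is open and closed in the closed set $\{e\in\Lambda':\abs e=0\}$. Hence $Z'$ is compact, and is open in that set. We can thus choose a compact neighbourhood $\Omega$ of $Z'$ in $\Lambda'$, lying over $S'$, whose only points of norm zero are those of $Z'$. The boundary of $\Omega$ is compact and disjoint from $Z'$, so the norm has a positive lower bound on it. This verifies definition \ref{def:cusp}.

By theorem \ref{thm:cusp} we have $\mu(\sigma')\le\dim A'$, and $\mu(\sigma')\ge1$ because $A'$ degenerates. Lemma \ref{lem:heights} now gives the bound \eqref{eq:function_bound}.
\end{proof}

\subsection{What remains open}\label{sec:limits}

By proposition \ref{prop:dichotomy}, Holmes's conjecture over number fields is reduced to wide sections. The same proposition shows that for these no bound of the form \eqref{eq:constant_bound} or \eqref{eq:function_bound} can hold at all algebraic points. Two examples show what is involved, and also that neither boundary hypothesis in theorem \ref{thm:moduli} can be omitted.

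\begin{remark}
The tautological section over the total space of a non-isotrivial elliptic surface has $\mu=2$ and $g=1$, so it is wide. The family degenerates, and theorem \ref{thm:moduli} says that no positive multiple of the section extends to a semiabelian model over a projective base. For this section the conjecture asks for a lower bound on heights which is uniform over the fibres, of the kind predicted by Lang. By corollary \ref{cor:small_base}, when the base is a surface the conjecture can only fail if $A_\sigma$ is an elliptic curve.
\end{remark}

\begin{remark}
Let $S$ be the total space of the universal abelian surface with quaternionic multiplication over a compact Shimura curve with level structure. The tautological section has $\mu=3$ and $g=2$. It is wide, and it is a section of an abelian scheme over the projective variety $S$. Wide sections of this kind, for which $A_\sigma$ has good reduction everywhere, are the only ones in the setting of theorem \ref{thm:main} that we have not shown to have sparse small points. Part (1) of that theorem still covers their points over any fixed number field. By Hermite's theorem this includes the points of bounded degree whose residue fields are unramified outside a fixed finite set of primes. We do not know how to treat points of bounded degree whose residue fields have growing discriminant.
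\end{remark}

\end{document}
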